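\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A priori bounds for $p$-Laplacian Neumann problems]{A short proof of a priori bounds and multiplicity for radial $p$-Laplacian Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<+\infty$, consider the problem
\[
-\Delta_p u=f(u),\quad u>0\text{ in }\Omega,\quad \partial_\nu u=0\text{ on }\partial\Omega,
\]
in a ball or an annulus, with $f$ negative on $(0,1)$ and positive on $(1,+\infty)$. Boscaggin, Colasuonno and Noris showed that its radial solutions are uniformly bounded in $C^1$, provided that $f$ is subcritical when $\Omega$ is a ball. We give a one-page proof of this theorem, under weaker hypotheses, by combining H\"older's inequality with an upper bound for the Dirichlet integral. We also recover their multiplicity results, replacing the comparison with spirals by two monotonicity formulas.
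\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting, assumptions and main results}
This paper concerns the radial solutions of
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $1<p<+\infty$, $N\ge1$, and $\Omega\subset\mathbb R^N$ is the annulus $\{R_1<|x|<R_2\}$, with $R_1>0$, or the ball $\{|x|<R_2\}$, for which we put $R_1=0$. We write $p'=p/(p-1)$, and we set $p^*=Np/(N-p)$ if $p<N$ and $p^*=+\infty$ otherwise. The model nonlinearity is $f(s)=s^{q-1}-s^{p-1}$, with $p<q<p^*$.

For the model with $p=2$ in a ball, Bonheure, Grumiau and Troestler \cite{BGT} found by bifurcation solutions that oscillate around the constant $1$. Their a priori bounds use elliptic regularity, blow-up and Liouville theorems. Boscaggin, Colasuonno and Noris treated every $p$ and general $f$ by shooting: solutions with $u(R_1)<1$ are obtained in \cite{BCN18}, and solutions with $u(R_1)>1$ in \cite{BCN}. The central result of \cite{BCN} is an a priori bound, and our purpose is to prove it more simply.

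Let $F(s):=\int_1^s f(t)\,dt$. The following conditions will be used:
\begin{itemize}
\item[$(f_{\rm reg})$] $f\in C([0,+\infty))\cap C^1((0,+\infty))$;
\item[$(f_{\rm eq})$] $f$ vanishes at $0$ and $1$, is negative on $(0,1)$ and positive on $(1,+\infty)$;
\item[$(f_0)$] $f(s)/s^{p-1}$ stays bounded as $s\to0^+$;
\item[$(f_\infty)$] one of the following holds for all large $s$:
\begin{itemize}
\item[(a)] $F(s)\le Ms^p$, with a constant $M>0$;
\item[(b)] $sf(s)\le\mu F(s)$, with a constant $\mu\in(0,p^*)$.
\end{itemize}
\end{itemize}
By a solution of \eqref{main} we mean a weak solution in $C^1(\overline\Omega)$.

\begin{theorem}\label{th:bounds}
Let $f\in C([0,+\infty))$ satisfy $(f_{\rm eq})$. If $\Omega$ is a ball and $p\le N$, assume also $(f_\infty)$. Then all radial solutions of \eqref{main} obey a common bound
\[
\|u\|_{C^1(\overline\Omega)}\le C(f,\Omega,p).
\]
\end{theorem}

\begin{remark}
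Theorem \ref{th:bounds} contains \cite[Theorem 1.2]{BCN}. There one assumes $(f_{\rm reg})$, $(f_{\rm eq})$, $(f_0)$ and, in a ball, that either $f(s)=O(s^{p-1})$ at infinity or
\[
\limsup_{s\to+\infty}\frac{s\max_{[1,s]}f}{F(\eta s)}<p^*\quad\text{for some }\eta\in(0,1).
\]
The first alternative gives (a). The second gives (b), since $0<F(\eta s)\le F(s)$ for large $s$. Under these assumptions radial $W^{1,p}$-solutions belong to $C^1(\overline\Omega)$, by the standard regularity theory \cite{Se,Li} on which \cite{BCN} also relies, so the class of solutions is the same. \hfill$\diamond$
\end{remark}

For the multiplicity results, let $0=\lambda_1^{\rm rad}<\lambda_2^{\rm rad}<\cdots$ be the radial Neumann eigenvalues of $-\Delta_p$ in $\Omega$, and consider the condition
\begin{itemize}
\item[$(f_1)$] the limit $C_1:=\lim_{s\to1}\frac{f(s)}{|s-1|^{p-2}(s-1)}$ exists in $[0,+\infty]$.
\end{itemize}
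We say that a radial solution is \emph{of type $j$} if $u-1$ has exactly $j$ zeros in $(R_1,R_2)$. The next two statements are the multiplicity theorems of \cite{BCN}, with the growth assumption relaxed as above.

\begin{theorem}\label{th:pos}
In addition to the hypotheses of Theorem \ref{th:bounds}, assume $(f_{\rm reg})$, $(f_0)$ and $(f_1)$, with $C_1>\lambda_{k+1}^{\rm rad}$ for an integer $k\ge1$. Then, for each $j=1,\dots,k$, problem \eqref{main} has a solution of type $j$ with $u(R_1)>1$ and one with $u(R_1)<1$. If $C_1=+\infty$, this holds for every $j\ge1$.
\end{theorem}

\begin{theorem}\label{th:zero}
In addition to the hypotheses of Theorem \ref{th:bounds}, assume $(f_{\rm reg})$, $(f_0)$ and $(f_1)$, with $C_1=0$. Given an integer $k\ge1$ and $\varepsilon\in(0,1)$, there is $R_*(k,\varepsilon)>0$ with the following property. If $R_1<\varepsilon R_2$ and $R_2>R_*(k,\varepsilon)$, then, for each $j=1,\dots,k$, problem \eqref{main} has two solutions of type $j$ with $u(R_1)>1$ and two with $u(R_1)<1$.
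\end{theorem}

The restriction $\varepsilon<1$ is tacit in \cite{BCN}. It is immaterial for balls and necessary for annuli, see Remark \ref{rem:thin}.

\subsection{Ideas of the proofs and plan of the paper}
As in \cite{BCN}, everything rests on an elastic property: a trajectory starting from a large height $d=u(R_1)$ cannot enter a given bounded region of the phase plane while $u\ge0$. The proof in \cite[Section 3]{BCN} takes three lemmas and three propositions. It follows Castro and Kurepa \cite{CK} and Garc\'ia-Huidobro, Man\'asevich and Zanolin \cite{GMZ}: one estimates the radius at which $u$ has dropped to $\eta d$, deduces that an energy or a Pohozaev function is large there, and propagates this lower bound outwards.

We use upper bounds only, and no intermediate radius. Let $E$ be the Dirichlet integral of $u$ up to a point where $u$ and $|u'|$ are at most $A$. The decay of the energy and H\"older's inequality give
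\[
(d-A)^m\le C\,F(d)^{\frac mp-1}E
\]
for suitable exponents $m$. Testing the equation with $d-u$ gives $E\le Cd$, and under (b) the Pohozaev identity gives $E\le C$. It only remains to compare powers of $d$.

The ingredients have well-known precedents. Bounding the Dirichlet integral by the Pohozaev identity is an idea of de Figueiredo, Lions and Nussbaum \cite{FLN}, carried over to the Dirichlet problem for the $p$-Laplacian by Damascelli and Pardo \cite{DP}. Passing from such a bound to $L^\infty$ by interpolation with $W^{1,m}$, $m>N$, is the method of Pardo and her coauthors, see for instance \cite{AAPS}. Those works need elliptic gradient estimates. Here their role is taken by the decay of the energy, which was used in \cite{BGT,BCN} to bound $u$ once $u(R_1)$ is bounded.

For multiplicity we keep the shooting scheme of \cite{BCN18,BCN}, including their scaling of the flux and their use of the interval $[\varepsilon R_2,R_2]$. In those papers, trajectories with many turns are found by enclosing them between two spirals, after Boscaggin and Zanolin \cite{BZ}. We enclose them between two level curves of the energy instead. The monotonicity formulas \eqref{mono} that allow this both appear in \cite[Section 3]{BCN}, where they serve a different purpose.

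Section \ref{sec:shoot} sets up the shooting method, Section \ref{sec:elastic} proves the elastic property, and Section \ref{sec:main} deduces the theorems. The Appendix treats the Cauchy problem. The whole proof of Theorem \ref{th:bounds} consists of the first paragraph of Section \ref{sec:shoot}, Proposition \ref{prop:elastic}, and the first paragraph of Section \ref{sec:main}.

\section{The energy and the shooting approach}\label{sec:shoot}

Extend $f$ by zero to $(-\infty,0)$, so that $F\ge0$ on $\mathbb R$ and $F$ vanishes only at $1$. Put $\varphi_p(s):=|s|^{p-2}s$. A radial solution of \eqref{main} solves, for some $d\ge0$,
\begin{equation}\label{ivp}
-(r^{N-1}\varphi_p(u'))'=r^{N-1}f(u),\qquad u(R_1)=d,\quad u'(R_1)=0,
\end{equation}
where $u$ and $r^{N-1}\varphi_p(u')$ are required to be in $C^1([R_1,R_2])$. For a solution of \eqref{ivp}, set
\[
H:=\frac{|u'|^p}{p'}+F(u),\qquad \kappa:=(N-1)p'.
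\]
Since $|u'|^p=|\varphi_p(u')|^{p'}$, the energy $H$ is differentiable for $r>0$, and the equation gives
\begin{equation}\label{mono}
H'=-\frac{N-1}{r}|u'|^p\le0,\qquad (r^\kappa H)'=\kappa r^{\kappa-1}F(u)\ge0.
\end{equation}
In particular $H\le F(d)$, whence
\begin{equation}\label{basic}
F(u)\le F(d),\qquad |u'|^p\le p'F(d),\qquad |u-d|\le R_2\,(p'F(d))^{1/p}.
\end{equation}

The rest of this section is needed only for multiplicity, and assumes $(f_{\rm reg})$, $(f_{\rm eq})$, $(f_0)$ and $(f_1)$. If $u'(r_0)=0$, the equation can be written as
\begin{equation}\label{integrated}
u'(r)=-\varphi_{p'}\left(\int_{r_0}^r (t/r)^{N-1}f(u(t))\,dt\right).
\end{equation}
The following facts are known \cite{RW97,BCN18}; a proof is included in the Appendix.

\begin{lemma}\label{lem:cauchy}
For each $d\ge0$, problem \eqref{ivp} has exactly one solution $u_d$, and the map $d\mapsto u_d$ is continuous into $C^1([R_1,R_2])$. If $d>0$, and $u_d(\rho)>0$ or $u_d'(\rho)=0$ at some $\rho\in[R_1,R_2]$, then $u_d>0$ on $[R_1,\rho]$.
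\end{lemma}

Let $H_d$ be the energy of $u_d$. If $d\ne1$, then $H_d>0$ near $R_1$, hence everywhere by the second formula in \eqref{mono}. Thus $(u_d,u_d')$ never equals $(1,0)$. With $\sigma(r):=(r/R_2)^{N-1}$, we can therefore define a $C^1$ angle $\theta_d$ by
\[
\big(u_d-1,\,-\sigma\varphi_p(u_d')\big)=(d-1)\,\ell_d\,(\cos\theta_d,\sin\theta_d),\qquad \ell_d>0,\quad\theta_d(R_1)=0.
\]
It satisfies
\begin{equation}\label{angle}
\theta_d'=\sigma\,\frac{(u_d-1)f(u_d)+|u_d'|^p}{(u_d-1)^2+\sigma^2|u_d'|^{2p-2}}\ge0,
\end{equation}
with strict inequality where $u_d=1$. So the $j$-th zero of $u_d-1$ is the only point at which $\theta_d=(j-\frac12)\pi$. Set $\Theta(d):=\theta_d(R_2)$. By Lemma \ref{lem:cauchy}, $\Theta$ is continuous on $[0,1)\cup(1,+\infty)$, $\Theta(0)=0$, and for every integer $j\ge1$
\begin{equation}\label{type}
\Theta(d)=j\pi\quad\Longrightarrow\quad u_d\text{ is a solution of \eqref{main} of type }j.
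\end{equation}

To estimate $\Theta$ near $d=1$, we recall from \cite[Theorem 1]{RW99} that the problem
\[
-(r^{N-1}\varphi_p(\psi'))'=\lambda_{k+1}^{\rm rad}\,r^{N-1}\varphi_p(\psi),\qquad\psi'(R_1)=\psi'(R_2)=0,
\]
has a solution $\psi$ with exactly $k$ zeros $t_1<\dots<t_k$ in $(R_1,R_2)$.

\begin{lemma}\label{lem:near}
For all $d\ne1$ close enough to $1$, we have
\begin{itemize}
\item[(i)] $\Theta(d)>k\pi$, if $C_1>\lambda_{k+1}^{\rm rad}$ with $k\ge1$;
\item[(ii)] $\Theta(d)<\pi/2$, if $C_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w:=u_d-1$, which tends uniformly to $0$ as $d\to1$.

(i) We make a Sturm comparison by means of Picone's identity, cf.\ \cite{AH}. Where $w\neq0$, let $z:=\psi w'/w$ and $Q:=r^{N-1}\psi\,[\varphi_p(\psi')-\varphi_p(z)]$. Then
\[
r^{1-N}Q'=\left(\frac{f(u_d)}{\varphi_p(w)}-\lambda_{k+1}^{\rm rad}\right)|\psi|^p+\Big(|\psi'|^p-p\,\varphi_p(z)\psi'+(p-1)|z|^p\Big).
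\]
The last bracket is nonnegative by Young's inequality. Hence, for $d$ near $1$, $Q'>0$ at all interior points where $w\psi\ne0$. Moreover, $Q$ vanishes at $t_0:=R_1$. It also tends to $0$ at $t_1,\dots,t_k$, because the zeros of $w$ are simple and so $z$ is bounded near these points. It follows that $w$ vanishes in each interval $(t_{i-1},t_i)$, $1\le i\le k$, and so $\Theta(d)>(k-\frac12)\pi$.

If $w$ also vanishes in $(t_k,R_2]$, then $\Theta(d)\ge(k+\frac12)\pi$. If not, then $Q(R_2)>0$, which forces $w(R_2)w'(R_2)<0$, that is, $\tan\Theta(d)>0$. In both cases $\Theta(d)>k\pi$.

(ii) Let $W:=\max|w|$. As $d\to1$ we have $\max|f(u_d)|=o(W^{p-1})$, so \eqref{integrated} with $r_0=R_1$ gives $|u_d-d|\le W/3$ for $d$ near $1$. Then $W\le|d-1|+W/3$, whence $|u_d-d|\le|d-1|/2$. Thus $w$ has no zero.
\end{proof}

\section{The elastic property}\label{sec:elastic}

\begin{proposition}\label{prop:elastic}
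Under the hypotheses of Theorem \ref{th:bounds}, for each $A\ge1$ there is $d^*>A$ with the following property. If $u$ solves \eqref{ivp} and, for some $\rho\in[R_1,R_2]$,
\[
u\ge0\text{ on }[R_1,\rho],\qquad u(\rho)\le A,\qquad |u'(\rho)|\le A,
\]
then $d<d^*$.
\end{proposition}

\begin{proof}
We may assume $d>A$. Below, $C$ denotes constants independent of $u$, $d$ and $\rho$. Since $F$ is strictly increasing on $[1,+\infty)$, \eqref{basic} gives $u\le d$. Set
\[
E:=\int_{R_1}^\rho r^{N-1}|u'|^p\,dr.
\]
Let $m\ge p$, with $m>N$ if $R_1=0$, so that $r^{-\frac{N-1}{m-1}}$ is integrable on $(R_1,R_2)$. By H\"older's inequality and \eqref{basic},
\begin{equation}\label{key}
(d-A)^m\le\left(\int_{R_1}^\rho|u'|\,dr\right)^m\le C\int_{R_1}^\rho r^{N-1}|u'|^m\,dr\le C\,F(d)^{\frac mp-1}E.
\end{equation}
It suffices to find one such $m$ for which the right-hand side is at most $Cd^\gamma$, with a fixed $\gamma<m$.

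Multiply the equation by $d-u\in[0,d]$ and integrate. Since $f$ is bounded below,
\begin{equation}\label{Ed}
E=-\rho^{N-1}\varphi_p(u'(\rho))\,(d-u(\rho))-\int_{R_1}^\rho r^{N-1}f(u)(d-u)\,dr\le Cd.
\end{equation}
If $R_1>0$ or $p>N$, take $m=p$ and $\gamma=1$. From now on let $R_1=0$ and $p\le N$. If (a) holds, take $m=N+1$ and $\gamma=m-p+1$.

Finally, let (b) hold. The condition $\mu<p^*$ reads $\frac1p-\frac1\mu<\frac1N$, so we can fix $m>N$ with
\begin{equation}\label{m}
\frac1p-\frac1\mu<\frac1m<\frac1N.
\end{equation}
From \eqref{ivp} and the first formula in \eqref{mono} we get the Pohozaev identity
\[
\left(\frac{r^NH}{N}+\frac{r^{N-1}u\,\varphi_p(u')}{\mu}\right)'
=r^{N-1}\left[\left(\frac1N-\frac1p+\frac1\mu\right)|u'|^p+F(u)-\frac{uf(u)}{\mu}\right].
\]
The function differentiated on the left vanishes at $0$ and is at most $C$ at $\rho$. On the right, the coefficient of $|u'|^p$ is positive, and $F(s)-sf(s)/\mu$ is bounded below on $[0,+\infty)$ by (b). Integration over $(0,\rho)$ thus gives $E\le C$. Condition (b) also says that $s^{-\mu}F(s)$ is eventually nonincreasing, so $F(d)\le Cd^\mu$. We can therefore take $\gamma=\mu(\frac mp-1)$, which is less than $m$ by \eqref{m}.
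\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
Let $u$ be a radial solution, and let $\rho$ be a minimum point of $u$ on $[R_1,R_2]$. Since $u'(R_1)=u'(R_2)=0$, we have $u'(\rho)=0$ and $\int_{R_1}^{R_2}r^{N-1}f(u)\,dr=0$. By $(f_{\rm eq})$, the latter implies $u(\rho)\le1$. Proposition \ref{prop:elastic} with $A=1$ gives $u(R_1)<d^*$, and then \eqref{basic} bounds $u$ and $u'$.
\end{proof}

We turn to multiplicity, and let $d^*$ be given by Proposition \ref{prop:elastic} with $A=2$. Then
\begin{equation}\label{ends}
\Theta(0)=0,\qquad\Theta(d^*)<\pi.
\end{equation}
Indeed, if $\theta_{d^*}(\rho)=\pi$ for some $\rho$, then $u_{d^*}(\rho)<1$ and $u_{d^*}'(\rho)=0$. By Lemma \ref{lem:cauchy}, $u_{d^*}>0$ on $[R_1,\rho]$, and this contradicts Proposition \ref{prop:elastic}.

\begin{proof}[Proof of Theorem \ref{th:pos}]
By \eqref{ends} and Lemma \ref{lem:near}(i), the continuous function $\Theta$ takes each of the values $\pi,\dots,k\pi$ both in $(0,1)$ and in $(1,d^*)$. Now apply \eqref{type}.
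\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
Fix $0<h<\min\{F(0),F(2),1/p'\}$, so that $H\le h$ implies $0<u<2$ and $|u'|<1$. Put $\rho:=\varepsilon R_2>R_1$. We have $H_0(\rho)=F(0)>h$ and $H_1(\rho)=0$. Also $H_{d^*}(\rho)>h$, since otherwise Lemma \ref{lem:cauchy} and Proposition \ref{prop:elastic} would give $d^*<d^*$. Hence there are $d_-\in(0,1)$ and $d_+\in(1,d^*)$ with $H_{d_\pm}(\rho)=h$. By \eqref{mono},
\[
\varepsilon^\kappa h\le H_{d_\pm}\le h\qquad\text{on }[\varepsilon R_2,R_2].
\]
On this interval, $(\sigma,u_{d_\pm},u'_{d_\pm})$ therefore stays in the compact set
\[
[\varepsilon^{N-1},1]\times\big\{(x,y):\ \varepsilon^\kappa h\le F(x)+|y|^p/p'\le h\big\},
\]
which is independent of $R_1$ and $R_2$. On this set $0<x<2$ and $(x,y)\ne(1,0)$, so the expression in \eqref{angle} is continuous and positive there. Let $c>0$ be its minimum. Then
\[
\Theta(d_\pm)\ge c\,(1-\varepsilon)R_2>k\pi\qquad\text{if}\quad R_2>R_*(k,\varepsilon):=\frac{k\pi}{c\,(1-\varepsilon)}.
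\]
By \eqref{ends} and Lemma \ref{lem:near}(ii), $\Theta$ takes each of the values $\pi,\dots,k\pi$ in each of the four intervals $(0,d_-)$, $(d_-,1)$, $(1,d_+)$ and $(d_+,d^*)$. We conclude by \eqref{type}.
\end{proof}

We end with two comments on the hypotheses.

\begin{remark}
In all three theorems, (a) can be weakened to $F(s)\le Ms^q$ with $q(N-p)<p(N-1)$. In this case \eqref{key} and \eqref{Ed} give $\gamma=q(\frac mp-1)+1$, which is less than $m$ when $m>N$ is close to $N$. \hfill$\diamond$
\end{remark}

\begin{remark}\label{rem:thin}
Theorem \ref{th:zero} fails for $\varepsilon\ge1$, because arbitrarily thin annuli would be admitted. Fix $R_2$ and let $R_1\in[R_2/2,R_2)$. The constants in the proof of Theorem \ref{th:bounds} are then independent of $R_1$. Since $C_1=0$, all radial solutions satisfy $|f(u)|\le K|u-1|^{p-1}$ with a common $K$. Each of them takes the value $1$, because $\int_{R_1}^{R_2}r^{N-1}f(u)\,dr=0$. So \eqref{integrated} gives
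\[
\max|u-1|\le K^{p'-1}(R_2-R_1)^{p'}\max|u-1|,
\]
and $u\equiv1$ when $R_2-R_1$ is small. \hfill$\diamond$
\end{remark}

\section{Appendix}

We prove Lemma \ref{lem:cauchy}. The division into cases is the usual one, cf.\ \cite{RW97,BCN18}.

\smallskip
\noindent\emph{Existence.} Let $D:=d+2+R_2(p'F(d))^{1/p}$, and replace $f(s)$ by the bounded function $f(\min\{s,D\})$. This affects neither $(f_{\rm eq})$ nor $F(d)$. The operator
\[
T_du(r):=d-\int_{R_1}^r\varphi_{p'}\left(\int_{R_1}^s(t/s)^{N-1}f(u(t))\,dt\right)ds
\]
maps $C([R_1,R_2])$ continuously into a bounded equi-Lipschitz set. By Schauder's theorem it has a fixed point $u$. By \eqref{basic}, $u<D$, so $u$ solves the original problem \eqref{ivp}.

\smallskip
\noindent\emph{Zeros.} Suppose $u(r_0)=u'(r_0)=0$, and let $I:=[r_0-\tau,r_0+\tau]\cap[R_1,R_2]$. For small $\tau$ and $r\in I$, the weight in \eqref{integrated} is at most $2$, and $|f(u)|\le C|u|^{p-1}$ by $(f_0)$. Hence $\max_I|u|\le C\tau^{p'}\max_I|u|$, and $u$ vanishes near $r_0$. The set of double zeros is thus open and closed, so only the zero solution has one. In particular, $u\equiv0$ is the only solution for $d=0$.

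If $d>0$ and $u$ has a first zero $r_1$, it follows that $u'(r_1)<0$. Since $f=0$ on $(-\infty,0]$, the flux $r^{N-1}\varphi_p(u')$ remains equal to a negative constant on $[r_1,R_2]$. So $u\le0$ and $u'<0$ there, which proves the last assertion of the lemma.

\smallskip
\noindent\emph{Uniqueness.} Let $d>0$, and let two solutions $u,\tilde u$ agree, together with their derivatives, on $[R_1,r_0]$, where $R_1\le r_0<R_2$. It suffices to show that they agree on some $I=[r_0,r_0+\tau]$. If $u(r_0)\le0$, this follows from the constancy of the flux. If $u(r_0)>0$ and $u'(r_0)\ne0$, then $r_0>0$ and the first-order system for $u$ and the flux is locally Lipschitz. If $u(r_0)=1$ and $u'(r_0)=0$, both energies vanish on $[r_0,R_2]$ by \eqref{mono}, so $u=\tilde u=1$ there.

In the remaining case, $u(r_0)>0$, $u'(r_0)=0$ and $f(u(r_0))\ne0$. The integral in \eqref{integrated} is the product of $\int_{r_0}^r(t/r)^{N-1}dt\le\tau$ and a weighted mean of $f(u)$ over $[r_0,r]$. Now $f$ is Lipschitz near $u(r_0)$, while $\varphi_{p'}$ is homogeneous of degree $p'-1$ and Lipschitz near $f(u(r_0))$. Hence
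\[
\max_I|u-\tilde u|\le\tau\max_I|u'-\tilde u'|\le C\tau^{p'}\max_I|u-\tilde u|,
\]
and $u=\tilde u$ on $I$ for small $\tau$.

\smallskip
\noindent\emph{Continuity.} If $d_n\to d$, the sequence $u_{d_n}$ is bounded in $C^1$ by \eqref{basic}, hence precompact in $C([R_1,R_2])$. By \eqref{integrated} with $r_0=R_1$, every uniformly convergent subsequence converges in $C^1$ to a solution of \eqref{ivp}. By uniqueness, that solution is $u_d$. \qed

\end{document}
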